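\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp regularising properties of Brownian sheet paths]{Sharp regularising properties of Brownian sheet paths and path-by-path uniqueness in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60G17, 60H50; Secondary 60H15}
\keywords{Brownian sheet, averaging operator, SDEs on the plane, path-by-path uniqueness, distributional drift}

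\begin{document}

\begin{abstract}
We find the optimal modulus of continuity of the averaging operator along Brownian sheet curves. We then estimate averages over rectangles, uniformly over anticipating perturbations of the sheet. This gives path-by-path uniqueness for the hyperbolic equation driven by the sheet, for every bounded Borel drift and in every dimension. Within an explicit regularity class, existence and uniqueness extend to distributional drifts of any Besov regularity greater than $-1$. Uniqueness fails at regularity $-1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to determine the exact regularity of the averaging operator of an $\R^d$-valued Brownian sheet $W$. The second is to determine how singular a drift can be if almost every path of $W$ is to restore uniqueness.

For a Borel function $b:[0,1]\times\R^d\to\R$ with $|b|\le1$ and an interval $I\subset[0,1]$, the averaging operator is
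\[
T_I(s,x)=T^W_I[b](s,x)=\int_Ib(t,x+W_{s,t})\dd t.
\]
Such operators underlie the uniqueness theorems of Davie \cite{Da} and of Catellier and Gubinelli \cite{CG}. For $0<s\le s'\le1$ and $x,x'\in[-1,1]^d$, write
\[
r=|x'-x|,\qquad h=s'-s,\qquad \Lambda(u)=1+\log^+(1/u).
\]
Bogso, Dieye and Menoukeu Pamen \cite[Theorem 3.4 and Corollary 3.6]{BDM} proved that, with one almost surely finite constant $K$,
\begin{equation}\label{old}
|T_I(s',x')-T_I(s,x)|\le K\sqrt{|I|/s}\;(r+\sqrt h)\,\Lambda\big(|I|(r+\sqrt h)\big)
\end{equation}
for all $I,s,s',x,x'$. Theorem \ref{modulus} replaces the right side by
\[
K\sqrt{|I|/s}\;\big(r\sqrt{\Lambda(r)}+\sqrt h\,\Lambda(h)\big).
\]
Thus the logarithm of $|I|$ disappears and the spatial logarithm is reduced to its square root. Proposition \ref{lower} gives matching lower bounds.

The motivation for \eqref{old} was the equation
\begin{equation}\label{sde}
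X_z=\phi_z+\int_{[0,z]}b(z',X_{z'})\dd z'+W_z,\qquad z=(s,t)\in D=[0,1]^2,
\end{equation}
where $[0,z]=[0,s]\times[0,t]$, the drift $b$ is now $\R^d$-valued, and $\phi$ is continuous and deterministic. This is the wave equation with space-time white noise, written in characteristic coordinates. \emph{Path-by-path uniqueness} means that, for almost every path of $W$, the deterministic equation \eqref{sde} has at most one solution. No adaptedness is assumed.

Path-by-path uniqueness was proved in \cite{BDM2} for componentwise nondecreasing drifts of linear growth, and in \cite{BM} for differences of such drifts. For bounded Borel drifts it is stated as an open problem in \cite{BDM}, and we know of no later solution. For these drifts, Bogso, Dieye, Menoukeu Pamen and Proske \cite{BDMP} obtained a unique strong solution, a statement which concerns adapted solutions only. Bechtold, Harang and Rana \cite{BHR} developed a nonlinear Young theory in the plane, but for the Brownian sheet their conditions require a drift of positive regularity. For the related Cauchy problem on an interval with space-time white noise, Butkovsky, Gasteratos and Salins \cite{BGS} recently proved strong well-posedness for H\"older drifts of exponent greater than $1/2$.

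We prove the following in every dimension.
\begin{itemize}
\item If $b$ is Borel and bounded, or of linear growth, then almost surely \eqref{sde} has exactly one continuous solution (Corollary \ref{bounded}).
\item If $b\in L^\infty(D;B^{-\beta}_{\infty,\infty})$ with $\beta<1$, then almost surely \eqref{sde} has exactly one regular solution in the sense of Definition \ref{defsol}, and this solution is adapted (Theorem \ref{main}).
\item For $\beta=1$, there can be two regular solutions almost surely (Theorem \ref{counter}).
\end{itemize}
The threshold is therefore one full derivative below the threshold $0$ for Brownian motion \cite{Da,HR}. The range $\beta<1$ is also the one obtained in \cite{ABLM}, in this scale of spaces, for strong well-posedness of the stochastic heat equation.

The main estimate is Theorem \ref{avg}. Averaging in both parameters gains two derivatives. We show that the part of a function at frequency $N$ keeps this gain along the solution whose drift is truncated at frequency $N^{1-\ve}$. We then show that an arbitrary perturbation of that solution has a cost which is linear in its size. A frequency gap of this kind is used for dispersive equations with random data by Bringmann \cite{Br} and by Deng, Nahmod and Yue \cite{DNY}. Our martingale estimates are related to stochastic sewing \cite{Le} and to its multiparameter version, which Bechtold, Harang and Kern \cite{BHK} used to exploit every parameter in the regularity of local times. Union bounds over nets of perturbations appear in Shaposhnikov's proof \cite{Sh} of Davie's theorem.

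We now fix the definitions. Let $\F^1_s$ and $\F^2_t$ be the completed $\sigma$-algebras generated by $\{W_{s',t'}:s'\le s\}$ and $\{W_{s',t'}:t'\le t\}$, and let $\F_{s,t}=\F^1_s\cap\F^2_t$. The corresponding conditional expectations $\E^1_s$ and $\E^2_t$ commute \cite{CW}.

Fix a radial Schwartz function $\varphi$ whose Fourier transform equals $1$ on the unit ball and vanishes outside the ball of radius $2$. The letters $L,M,N$ denote elements of $\{1,2,4,\dots\}$. With convolution in the space variable, set $b_{\le N}=b*N^d\varphi(N\cdot)$, $b_1=b_{\le1}$, and $b_N=b_{\le N}-b_{\le N/2}$ for $N\ge2$.

\begin{defi}
For $\beta>0$, the space $L^\infty(D;B^{-\beta}_{\infty,\infty})$ consists of the weakly measurable families $(b(z,\cdot))_{z\in D}$ of tempered distributions such that
\[
\|b\|_{-\beta}=\sup_N\sup_{z,x}N^{-\beta}|b_{\le N}(z,x)|<\infty.
\]
\end{defi}

By Bernstein's inequality,
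\begin{equation}\label{bern}
|\nabla^jb_{\le N}|+|\nabla^jb_N|\le C_j\|b\|_{-\beta}N^{\beta+j}.
\end{equation}
Let $\mathcal C_0$ be the space of continuous maps $u:D\to\R^d$ vanishing on the axes. For a rectangle $R=I\times J\subset D$ with upper right corner $(s,t)$, let $u(R)$ be the rectangular increment of $u$, and let $\varrho(R)=\min(|I|/s,|J|/t)$. For $0<\ve<1/2$ put
\[
\|u\|_\ve=\sup_R\frac{|u(R)|}{|R|^{1/2}\varrho(R)^{1/2-\ve}},\qquad
\D_\ve=\{u\in\mathcal C_0:\|u\|_\ve<\infty\},\qquad\D=\bigcap_\ve\D_\ve.
\]
Note that $\|u\|_\ve\le1$ if $|u(R)|\le|R|$ for all $R$. As in \cite{BC,ABLM}, a distributional drift is interpreted by approximation.

\begin{defi}\label{defsol}
Given a path of $W$, a \emph{regular solution} of \eqref{sde} is a function $X=\phi+W+\theta$ such that $\theta\in\D$ and
\begin{equation}\label{limit}
\theta_z=\lim_{N\to\infty}\int_{[0,z]}b_{\le N}(z',X_{z'})\dd z'\qquad\text{for all }z\in D.
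\end{equation}
\end{defi}

Section 2 treats the operator $T_I$. Section 3, which is independent of it, treats averages over rectangles. Section 4 applies the latter to \eqref{sde} and gives the counterexample.

\section{The optimal modulus of continuity of the averaging operator}

In this section $b:[0,1]\times\R^d\to\R$ is Borel with $|b|\le1$, and $r,h$ are as in the introduction. Constants $C$ depend only on $d$.

\subsection{A Davie type inequality}

\begin{prop}\label{tail}
For all $I,s,s',x,x'$ and $u\ge1$,
\[
\Pb\Big(|T_I(s',x')-T_I(s,x)|>C\sqrt{|I|/s}\,\big(r\sqrt u+\sqrt h\,u\big)\Big)\le Ce^{-u}.
\]
\end{prop}

\begin{proof}
By \cite[Proposition 2.2]{Da}, if $B$ is a real Brownian motion, $G$ is smooth and compactly supported, and $p$ is even, then
\[
\E\Big(\int_0^1\partial_yG(t,B_t)\dd t\Big)^p\le C^p(p/2)!\,\|G\|_\infty^p.
\]
Conditioning on all coordinates but one gives the same bound in $\R^d$ for the divergence of a vector field. Let $\psi:[0,1]\to\R^d$ be continuous. The field $G(t,y)=\psi_t\int_0^1b(t,y+\vartheta\psi_t)\dd\vartheta$ has the bounded distributional divergence $b(t,y+\psi_t)-b(t,y)$. Mollification, a cutoff and Fatou's lemma therefore give
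\begin{equation}\label{davie}
\E\Big(\int_0^1\{b(t,B_t+\psi_t)-b(t,B_t)\}\dd t\Big)^p\le C^p(p/2)!\,\|\psi\|_\infty^p.
\end{equation}
The process $V=W_{s',\cdot}-W_{s,\cdot}$ is independent of $W_{s,\cdot}$. Condition on $V$ and on $W_{s,\inf I}$. By \eqref{davie} and Brownian scaling, with conditional probability at least $1-Ce^{-u}$,
\[
|T_I(s',x')-T_I(s,x)|\le C\sqrt{u|I|/s}\,\Big(r+\sup_{t\le1}|V_t|\Big).
\]
Finally, $\sup_{t\le1}|V_t|\le C\sqrt{hu}$ with probability at least $1-Ce^{-u}$.
\end{proof}

\subsection{The modulus and its optimality}

\begin{theorem}\label{modulus}
There is a finite random constant $K$ such that, almost surely,
\begin{equation}\label{new}
|T_I(s',x')-T_I(s,x)|\le K\sqrt{\frac{|I|}{s}}\,\Big(r\sqrt{\Lambda(r)}+\sqrt h\,\Lambda(h)\Big)
\end{equation}
for all intervals $I\subset[0,1]$, all $0<s\le s'\le1$ and all $x,x'\in[-1,1]^d$. A term with $r=0$ or $h=0$ is read as zero.
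\end{theorem}

\begin{prop}\label{lower}
There is an absolute constant $c>0$ with the following property. Let $I\subset[1/2,1]$ be an interval of positive length and let $0<\sigma\le1/2$. For every sufficiently small $h$ there is a function $b$, smooth in space and with $|b|\le1$, for which each of the events
\begin{align*}
\sup_{x\in[0,1/2]^d}|T_I(\sigma,x+\sqrt h\,e_1)-T_I(\sigma,x)|&\ge c\sqrt{|I|/\sigma}\,\sqrt{h\log(1/h)},\\
\sup_{x\in[0,1/2]^d}\ \sup_{\sigma\le s\le2\sigma-h}|T_I(s+h,x)-T_I(s,x)|&\ge c\sqrt{|I|/\sigma}\,\sqrt h\,\log(1/h)
\end{align*}
has probability at least $c$.
\end{prop}

\begin{remark}
Neither modulus in \eqref{new} can be replaced by one of smaller order at $0$, even though $K$ may depend on $b$. Indeed, suppose that the best constant $K(b)$ for a smaller modulus were almost surely finite for every bounded $b$ continuous in space. Banach's continuity principle \cite[Chapter 1]{Ga} would then give $\sup_{|b|\le1}\Pb(K(b)>u)\to0$ as $u\to\infty$, contradicting Proposition \ref{lower}.
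\end{remark}

\begin{proof}[Proof of Theorem \ref{modulus}]
The value of $K$ may change from line to line. Let
\[
\mathcal G_m=(4^{-m}\Z\cap(0,1])\times(2^{-m}\Z\cap[-1,1])^d.
\]
Apply Proposition \ref{tail}, with $u=C'(1+n+m)$ and $C'$ large, to all dyadic intervals of length $2^{-n}$ and all pairs of points of $\mathcal G_m$. By the Borel--Cantelli lemma, for all $m$ and all $n\le2m$,
\begin{equation}\label{grid}
|T_I(s',x')-T_I(s,x)|\le K\sqrt{|I|/s}\,\big(r\sqrt{1+m}+\sqrt h\,(1+m)\big).
\end{equation}
For $n>2m$ the same inequality follows from the trivial bound $2|I|$, since distinct points of $\mathcal G_m$ satisfy $r+\sqrt h\ge2^{-m}$. Up to a null set, any interval $I$ is a disjoint union of dyadic intervals, with at most two of each length. Hence \eqref{grid} holds for all intervals.

Now take any two distinct points. Put $\rho=r+\sqrt h$, and let $m\ge0$ be the least integer with $2^{-m}\le\rho^2$. For each $k\ge m$, project both points to $\mathcal G_k$ by rounding the first coordinate up and the others towards zero. By \eqref{old}, $T_I$ is continuous, so we may telescope. By \eqref{grid}, the errors made in passing to $\mathcal G_m$ are at most
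\[
K\sqrt{|I|/s}\sum_{k\ge m}(1+k)2^{-k}\le K\sqrt{|I|/s}\,\rho.
\]
The projection to $\mathcal G_m$ increases $r$ and $\sqrt h$ by at most $C2^{-m}$. One more application of \eqref{grid} gives \eqref{new}, because $1+m\le C\Lambda(\rho)\le C\min(\Lambda(r),\Lambda(h))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
We may take $d=1$. Put $n=\lfloor\log(1/h)/(8\log100)\rfloor$, and let $\lambda_k=100^{n+k}\le h^{-1/4}$ for $1\le k\le n$. Split $I$ into $n$ equal intervals $I_k$ and set $b(t,x)=\cos(\lambda_kx)$ for $t\in I_k$, and $b=0$ elsewhere.

Fix $s\in[\sigma,2\sigma]$, $0<\mu\le h^{1/3}$ and a deterministic continuous $V:I\to[\mu,2\mu]$. We claim that, with probability at least $c$,
\begin{equation}\label{claim}
\sup_{0\le x\le1/2}\int_I\{b(t,x+W_{s,t}+V_t)-b(t,x+W_{s,t})\}\dd t\ge c\mu\sqrt{n|I|/\sigma}.
\end{equation}
The integral equals $\operatorname{Re}\sum_k\zeta_ke^{i\lambda_kx}$, where
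\[
\zeta_k=\int_{I_k}e^{i\lambda_kW_{s,t}}(e^{i\lambda_kV_t}-1)\dd t.
\]
Every interval of length $100/\lambda_k$ contains an interval of length $2/\lambda_k$ on which $\operatorname{Re}(\zeta_ke^{i\lambda_kx})\ge|\zeta_k|/2$. Nesting these intervals shows that the supremum is at least $\frac12\sum_k|\zeta_k|$.

Let $v^2=\mu^2|I|/(n\sigma)$. As $h\to0$, we have $e^{i\lambda_kV_t}-1=i\lambda_kV_t(1+o(1))$ and $\lambda_k^2\sigma|I_k|\to\infty$, uniformly in $k$. Hence
\[
\E|\zeta_k|^2\ge c\lambda_k^2\mu^2\iint_{I_k^2}e^{-\lambda_k^2s|t-t'|/2}\dd t\dd t'\ge cv^2.
\]
In the fourth moment, with the times ordered as $t_1<\dots<t_4$, the Gaussian factor is at most $\exp(-\lambda_k^2s(t_2-t_1+t_4-t_3)/2)$. Thus $\E|\zeta_k|^4\le Cv^4$, and H\"older's inequality gives $\E|\zeta_k|\ge cv$. The Paley--Zygmund inequality for $\sum_k|\zeta_k|$ proves \eqref{claim}.

Taking $V\equiv\mu=\sqrt h$ gives the first assertion. For the second, take $\mu=\frac14\sqrt{h\log(1/h)}$ and $s_j=\sigma+jh$. The processes $V^j=W_{s_{j+1},\cdot}-W_{s_j,\cdot}$, $0\le j<\lfloor\sigma/h\rfloor$, are independent. Each stays in $[\mu,2\mu]$ on $[1/2,1]$ with probability at least $h^{1/2}$: it suffices that $V^j_{1/2}\in[1.4\mu,1.6\mu]$ and that $V^j$ then moves by at most $0.4\mu$. So at least one of them does, with probability tending to one. Condition on the last such index $j$ and on $V^j$. This conditioning involves only increments after $s_j$, so it does not change the law of $W_{s_j,\cdot}$. Now apply \eqref{claim} with $s=s_j$.
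\end{proof}

\section{Averaging over rectangles along perturbed Brownian sheet paths}

Fix $0<\beta<1$, $0<\ve\le(1-\beta)/100$ and $\Gamma\ge1$. Constants, including those implicit in $\lesssim$, may depend on $d,\beta,\ve,\Gamma$ and on orders of derivatives and moments. An assertion depending on $N$ holds \emph{with high probability} if it holds outside an event of probability at most $C_kN^{-k}$, for every $k$. In proving such an assertion we may assume that $N$ is large, and we may intersect polynomially many events of high probability.

\subsection{The main estimate}

A \emph{box} is a set $B=[\sigma,2\sigma)\times[\tau,2\tau)$ with $\sigma,\tau\in\{1/2,1/4,\dots\}$. For $u\in\mathcal C_0$, put
\[
\|u\|_*=\sum_B\ \sup_{R\subset B}|u(R)|\,(|B|/|R|)^{1/2}.
\]
Then $\|u\|_\infty\le\|u\|_*\le6\|u\|_\ve$. This norm is lower semicontinuous under pointwise convergence, and the functions of finite norm form a Banach space.

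Let $\|b\|_{-\beta}\le1$ and $\|g\|_{-\beta}\le1$. Since $b_{\le L}$ is bounded and Lipschitz in space, for every path of $W$ there is a unique solution of
\begin{equation}\label{trunc}
\theta^L_z=\int_{[0,z]}b_{\le L}(z',W_{z'}+\theta^L_{z'})\dd z',
\end{equation}
and $\theta^L_z$ depends only on $W|_{[0,z]}$. Let $M=M(N)$ be the largest power of two not exceeding $N^{1-\ve}$. Set $X^M=W+\theta^M$ and
\[
(S_Nu)_z=\int_{[0,z]}g_N(z',X^M_{z'}+u_{z'})\dd z'.
\]

\begin{theorem}\label{avg}
With high probability, the following hold simultaneously for all $u,u'\in\mathcal C_0$:
\begin{align}
\|S_Nu\|_*&\le N^{\beta-2+25\ve}(1+N\|u\|_*)&&\text{if }\|u\|_\ve\le\Gamma,\label{A}\\
\|S_Nu-S_Nu'\|_*&\le N^{\beta-1+25\ve}\|u-u'\|_*&&\text{if }\|u\|_*,\|u'\|_*\le N^{-1-2\ve},\label{B}\\
\|S_Nu\|_\ve&\le N^{\beta-1+25\ve}&&\text{if }\|u\|_*\le N^{-1-2\ve}.\label{C}
\end{align}
\end{theorem}

Take $b=0$, apply \eqref{A}, and use \eqref{bern} on the exceptional event. By homogeneity we obtain the following.

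\begin{corollary}\label{int}
For every $g\in L^\infty(D;B^{-\beta}_{\infty,\infty})$,
\[
\E\sum_N\ \sup_{\|\theta\|_\ve\le\Gamma}\ \sup_{z\in D}\Big|\int_{[0,z]}g_N(z',W_{z'}+\theta_{z'})\dd z'\Big|\lesssim\|g\|_{-\beta}.
\]
\end{corollary}

\begin{remark}
In particular, almost surely the limit in \eqref{limit} exists for all $\theta\in\D$ at once. It does not depend on the mollifier. Indeed, take any bounded functions, continuous in space, which converge to $b$ in $\|\cdot\|_{-\beta'}$ for some $\beta'\in[\beta,1)$. By Corollary \ref{int}, their integrals converge in probability to the same limit, uniformly on balls of $\D_\ve$ for small $\ve$.
\end{remark}

\subsection{Estimates on one box}

We may assume that $g$ is scalar. Fix a box $B$ with $|B|=\sigma\tau\ge M^{-2}$, and put
\[
a=\frac1{M^2|B|}\in[N^{-2},1],\qquad f(z,y)=N^{-\beta}g_N\big(\sigma s,\tau t,X^M_{\sigma s,\tau t}+y/N\big)
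\]
for $z=(s,t)\in\Box=[1,2)^2$ and $y\in\R^d$. The number $a$ is a power of two. For a multi-index $\gamma$ write $f_\gamma=\partial_y^\gamma f$. By \eqref{bern}, $|f_\gamma|\lesssim1$. In this subsection the filtrations are rescaled in the same way, so that $f(z,y)$ is $\F_z$-measurable.

We treat in turn constant shifts, small shifts and large shifts of the variable $y$. The starting point is that the noise in any rectangle of area $a$ suffices to average $f$.

\begin{lemma}\label{decor}
If $z=(s,t)\in\Box$, $0<p\le s$, $0<q\le t$ and $pq\ge a$, then for all $y,\gamma,k$,
\[
\big|\E[f_\gamma(z,y)\mid\F^1_{s-p}\vee\F^2_{t-q}]\big|\le C_{k,\gamma}N^{-k}.
\]
\end{lemma}

\begin{proof}
By the tower property we may assume $pq=a$. In the original coordinates, $(s-p,s]\times(t-q,t]$ is a rectangle $H$ of area $M^{-2}$. Let $z_0$ be its upper right corner. Put $\zeta=MW(H)$ and $\chi(z')=|H\cap[0,z']|/|H|$. Then $\zeta$ is standard normal and independent of $W'=W-\chi\zeta/M$. The conditioning $\sigma$-algebra is contained in the one generated by $W'$, so we freeze $W'$.

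On $[0,z_0]\setminus H$, the field $X^M$ does not depend on $\zeta$. For $z'\in H$, the function $\psi_{z'}(\zeta)=MX^M_{z'}$ satisfies
\[
\psi_{z'}=\psi^0_{z'}+\chi(z')\zeta+\frac1{|H|}\int_{H\cap[0,z']}\tilde b(z'',\psi_{z''})\dd z'',\qquad\tilde b(\cdot,x)=M^{-1}b_{\le M}(\cdot,x/M),
\]
where $\psi^0$ does not depend on $\zeta$. By \eqref{bern}, $|\nabla^j\tilde b|\le C_jM^{\beta-1}$, which tends to zero. Differentiate in $\zeta$ and take suprema over $H$. Since $\chi(z_0)=1$, we find for large $N$ that $\|\nabla\psi_{z_0}-\mathrm{Id}\|\le1/2$ and $|\nabla^j\psi_{z_0}|\le C_j$ for all $j\ge1$. Thus $\psi_{z_0}$ is a diffeomorphism of $\R^d$, and $\psi_{z_0}(\zeta)$ has a density $\pi$ with $\|\Delta^j\pi\|_{L^1}\le C_j$.

Now $f_\gamma(z,y)=F(\psi_{z_0}(\zeta))$, where $|F|\lesssim1$ and the Fourier transform of $F$ is supported in $\{N/(2M)\le|\xi|\le2N/M\}$. Hence $F=\Delta^jF_j$ with $|F_j|\le C_j(M/N)^{2j}\le C_jN^{-2j\ve}$. Integrate by parts against $\pi$ and take $j$ large.
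\end{proof}

For a rectangle $Q\subset\Box$ with shorter side $r_Q$, put $\Phi(Q)=\sqrt{a|Q|}\,(r_Q\wedge a)^{1/2-\ve}$. Then
\begin{equation}\label{Phi}
a|Q|\le\Phi(Q)\le N^{2\ve}a|Q|^{1/2},\qquad\Phi(Q')\le\Phi(Q)(|Q'|/|Q|)^{1/2}\quad\text{for }Q'\subset Q.
\end{equation}
A \emph{dyadic rectangle} is a product of two half-open dyadic intervals, not necessarily of equal length.

\begin{lemma}\label{const}
The following event $\mathcal E$ has high probability: for all rectangles $Q\subset\Box$, all $|y|\le N^2$ and all $|\gamma|\le\lceil2/\ve\rceil+1$,
\[
\Big|\int_Qf_\gamma(z,y)\dd z\Big|\le N^\ve\Phi(Q).
\]
\end{lemma}

\begin{proof}
Fix $Q,y,\gamma$. Put $s_i=1+ia$ and $Q_{ij}=Q\cap([s_i,s_{i+1})\times[s_j,s_{j+1}))$, and define
\[
\xi_{ij}=\int_{Q_{ij}}f_\gamma(z,y)\dd z,\qquad\tilde\xi_{ij}=(1-\E^1_{s_{i-1}})(1-\E^2_{s_{j-1}})\xi_{ij}.
\]
Lemma \ref{decor}, used once with $q=t$ and once with $p=s$, gives $|\xi_{ij}-\tilde\xi_{ij}|\lesssim N^{-2}|Q_{ij}|$. By commutation, $\tilde\xi_{ij}$ is $\F_{s_{i+1},s_{j+1}}$-measurable and is annihilated by both $\E^1_{s_{i-1}}$ and $\E^2_{s_{j-1}}$. Once the parities of $i$ and $j$ are fixed, these variables are therefore martingale differences in each index. Apply the Burkholder and Minkowski inequalities in $i$ and then in $j$. For $m\ge2$ this gives
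\[
\Big\|\sum_{i,j}\tilde\xi_{ij}\Big\|_{L^m}^2\lesssim\sum_{i,j}|Q_{ij}|^2\le a|Q|(r_Q\wedge a).
\]
The error $N^{-2}|Q|$ is at most the square root of the right side. Hence $\|\int_Qf_\gamma(z,y)\dd z\|_{L^m}\lesssim r_Q^\ve\Phi(Q)$.

Take $m>\max(d,2/\ve)$. The Sobolev embedding on unit cubes in $y$ yields
\[
\E\sum_{Q\text{ dyadic}}\ \sup_{|y|\le N^2}\Big|\frac1{\Phi(Q)}\int_Qf_\gamma(z,y)\dd z\Big|^m\lesssim N^{2d}\sum_{Q\text{ dyadic}}r_Q^{\ve m}\lesssim N^{2d}.
\]
Since $m$ is arbitrary, with high probability the claimed bound holds for all dyadic $Q$, with $N^{\ve/2}$ in place of $N^\ve$. For general $Q$, split each side into dyadic intervals, at most two of each length, and sum using \eqref{Phi}.
\end{proof}

For a bounded Borel function $v$ on $Q$, let $[v]_Q$ be the infimum of $\sum_l\omega_l\|v_l\|_\infty$ over all representations $v=\sum_lv_l$ by Borel functions. Here the weight $\omega_l=1/a$ is always allowed, and the weight $\omega_l=\sqrt n$ is allowed if $v_l$ is constant on each member of a partition of $Q$ into $n$ rectangles. All weights are at least one, and partitions into $n$ and $n'$ rectangles have a common refinement into at most $nn'$ rectangles. Therefore
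\[
\|v\|_\infty\le[v]_Q,\qquad[vw]_Q\le[v]_Q[w]_Q.
\]

\begin{lemma}\label{small}
On $\mathcal E$, for every rectangle $Q\subset\Box$, all $|\gamma|\le1$ and $|y|\le N^2$, and all $v:Q\to\R^d$, $w:Q\to\R$ with $[v]_Q\le N^{-\ve}$,
\[
\Big|\int_Qf_\gamma(z,y+v_z)\,w_z\dd z\Big|\lesssim N^\ve\Phi(Q)[w]_Q.
\]
\end{lemma}

\begin{proof}
When $v=0$, the bound holds for every $\gamma$ allowed in Lemma \ref{const}. For step functions this follows from that lemma, \eqref{Phi} and the Cauchy--Schwarz inequality. For terms of weight $1/a$ it follows from $|Q|\le\Phi(Q)/a$. For general $v$, use Taylor's formula at $y$ to order $\lceil2/\ve\rceil$. Each monomial satisfies $[v^{\gamma'}w]_Q\le[w]_Q$. The remainder contributes $O(N^{-2}|Q|\|w\|_\infty)$, and $N^{-2}|Q|\le\Phi(Q)$.
\end{proof}

For large shifts we also need cancellation between different rectangles. Given $\lambda\ge1$, put
\[
c_{ij}=N^{4\ve}2^{-(i+j)/2}\min\Big\{\lambda,\ \big(1\vee(2^{-\max(i,j)}/a)\big)^{1/2}\Big\},\qquad i,j\ge0.
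\]
Let $\mathcal V_\lambda$ be the set of sums $v=\sum_{i,j}w_{ij}$ in which $w_{ij}:\Box\to\R^d$ is constant on the dyadic rectangles with sides $2^{-i},2^{-j}$ and satisfies $|w_{ij}|\le c_{ij}$. We call the $w_{ij}$ the \emph{levels} of $v$.

\begin{lemma}\label{large}
With high probability, and with constants independent of $\lambda$, for all $v\in\mathcal V_\lambda$ and all rectangles $Q\subset\Box$,
\[
\Big|\int_Qf(z,v_z)\dd z\Big|\le N^{21\ve}\lambda\,a|Q|^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to finitely many cases.} If $|Q|\le a^2$, the trivial bound suffices. Otherwise $Q$ is a disjoint union of $O(\log^2N)$ dyadic rectangles with sides at least $a^2$ and a set of area at most $4a^2\le4a|Q|^{1/2}$. We need only consider these polynomially many dyadic rectangles.

We have $c_{ij}\le N^{1+4\ve}2^{-(i+j)/2}$, so $\sum c_{ij}\le N^2$. Discard the levels with $2^{i+j}>N^8$, and round the coordinates of the remaining $O(\log^2N)$ levels towards zero to multiples of $N^{-3}$. This changes $v$ by at most $N^{-2}$, and the integral by $O(a|Q|)$.

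Order the levels by increasing $i+j$, breaking ties in a fixed way. Fix a level $w=w_{ij}$, let $v'$ be the sum of its predecessors, and write $r_1=2^{-i}$, $r_2=2^{-j}$, $c=c_{ij}$. The number of possible pairs $(v',w)$ is at most
\begin{equation}\label{count}
\exp\big(C(r_1r_2)^{-1}\log^3N\big).
\end{equation}
Put $Y(Q)=\int_Q\{f(z,v'_z+w_z)-f(z,v'_z)\}\dd z$. By telescoping, and by Lemma \ref{const} for the term $f(z,0)$, it suffices to show that with high probability
\begin{equation}\label{goal}
|Y(Q)|\lesssim N^{20\ve}\lambda\,a|Q|^{1/2}
\end{equation}
for all these pairs and rectangles.

\emph{Step 2: a bound on $\mathcal E$.} Let $h$ be the largest power of two not exceeding $N^{-12\ve}\max(\lambda^{-2},\sqrt a)$. Then
\begin{equation}\label{h}
h^{-1/2}\lesssim N^{6\ve}\lambda,\qquad\sqrt a/h\lesssim N^{12\ve}.
\end{equation}
Put $\rho_1=r_1\wedge h$ and $\rho_2=r_2\wedge h$. Let $Q'$ be a dyadic rectangle with sides at most $\rho_1,\rho_2$, so that $w$ is constant on $Q'$. If a level with sides $r_1',r_2'$ is not constant on $Q'$, then $r_1'\wedge r_2'<h$, and that level splits $Q'$ into at most $(1\vee h/r_1')(1\vee h/r_2')\le h/(r_1'r_2')$ rectangles. Its norm $[\cdot]_{Q'}$ is therefore at most
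\[
N^{4\ve}\sqrt h\,\min\big\{\lambda,(1\vee h/a)^{1/2}\big\}\le N^{-2\ve}.
\]
Hence, for $0\le\vartheta\le1$, the function $v'+\vartheta w$ is on $Q'$ the sum of a constant of size at most $N^2$ and a function of norm at most $N^{-\ve}$. Lemma \ref{small} with $|\gamma|=1$ gives $|Y(Q')|\lesssim N^{3\ve}ac|Q'|^{1/2}$.

Let $p\in[\rho_1,1]$ and $q\in[\rho_2,1]$ be powers of two. By subdivision and the Cauchy--Schwarz inequality, on $\mathcal E$ every dyadic rectangle $Q'$ with sides at most $p,q$ satisfies
\begin{equation}\label{det}
|Y(Q')|\le CN^{3\ve}ac\,\Big(\frac{pq}{\rho_1\rho_2}\Big)^{1/2}|Q'|^{1/2}.
\end{equation}

\emph{Step 3: cancellation between cells.} Choose such $p,q$ with $pq=a\vee\rho_1\rho_2$, and partition $\Box$ into dyadic cells $\Pi$ with sides $p,q$. Split the cells into four classes according to the parities of their two indices, and order each class lexicographically. Let $\mathcal H_\Pi$ be generated by the $\F_z$, where $z$ runs over the upper right corners of the predecessors of $\Pi$ in its class. If $\Pi$ has lower left corner $(s_0,t_0)$, then
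\[
\mathcal H_\Pi\subset\F^1_{s_0-p}\vee\F^2_{t_0-q}.
\]
Let $\mathcal E'$ be the part of $\mathcal E$ on which $\Pb(\mathcal E^c\mid\mathcal H_\Pi)\le N^{-2}$ for all $\Pi$. There are at most $N^2$ cells, so $\mathcal E'$ has high probability by Markov's inequality. This event does not depend on $v'$, $w$ or $Q$.

Fix a deterministic pair $(v',w)$ and a rectangle $Q$ from Step 1. Put $\xi_\Pi=Y(Q\cap\Pi)$. Let $m_\Pi$ be the right side of \eqref{det} for $Q'=Q\cap\Pi$, and put $\xi'_\Pi=\xi_\Pi\mathbf 1_{\{|\xi_\Pi|\le m_\Pi\}}$. Then $\xi'_\Pi=\xi_\Pi$ on $\mathcal E$, and $|\xi_\Pi|\lesssim|Q\cap\Pi|$ everywhere. Together with Lemma \ref{decor}, this gives
\[
|\E[\xi'_\Pi\mid\mathcal H_\Pi]|\lesssim N^{-2}|Q\cap\Pi|\qquad\text{on }\mathcal E'.
\]
Within each class, the variables $\xi'_\Pi-\E[\xi'_\Pi\mid\mathcal H_\Pi]$ are martingale differences bounded by $2m_\Pi$. By Azuma's inequality, the absolute value of their sum exceeds $x(\sum_\Pi m_\Pi^2)^{1/2}$ with probability at most $2e^{-x^2/8}$. Take $x=N^\ve(r_1r_2)^{-1/2}$. By \eqref{count}, we may take a union bound over all $(v',w)$ and $Q$, and then intersect with $\mathcal E'$.

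Combine the result with \eqref{det} for $p=q=1$. With $\mu=c/\sqrt{r_1r_2}$, we obtain with high probability
\[
|Y(Q)|\lesssim a|Q|^{1/2}\big(1+N^{4\ve}\min(A_1,A_2)\big),\qquad
A_1=\mu\Big(\frac{r_1r_2}{\rho_1\rho_2}\Big)^{1/2},\quad A_2=\mu\Big(1\vee\frac a{\rho_1\rho_2}\Big)^{1/2}.
\]

\emph{Step 4: comparison of the two bounds.} By symmetry assume $r_1\le r_2$, so that $\mu=N^{4\ve}\min\{\lambda,(1\vee r_1/a)^{1/2}\}$. We use \eqref{h}.
\begin{itemize}
\item If $r_2\le h$, then $A_1=\mu\le N^{4\ve}\lambda$.
\item If $h\le r_1$, then $A_2=\mu(1\vee\sqrt a/h)\lesssim N^{16\ve}\lambda$.
\item If $r_1<h<r_2$ and $r_1\le a$, then $A_1\le N^{4\ve}h^{-1/2}\lesssim N^{10\ve}\lambda$.
\item If $a<r_1<h<r_2$, then $A_2\le N^{4\ve}(\lambda\vee h^{-1/2})\lesssim N^{10\ve}\lambda$.
\end{itemize}
This proves \eqref{goal}.
\end{proof}

\subsection{Summation over boxes}

\begin{proof}[Proof of Theorem \ref{avg}]
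The boxes with $|B|<M^{-2}$ have total area $O(M^{-2}\log N)$, and $M^{-1}\le2N^{\ve-1}$. By \eqref{bern}, they contribute $O(N^{\beta-2+3\ve})$ to the left side of \eqref{A} and $O(N^{\beta-1+3\ve}\|u-u'\|_*)$ to that of \eqref{B}. There are $O(\log^2N)$ other boxes. With high probability, Lemmas \ref{const} and \ref{large} hold on all of them, for all powers of two $\lambda\in[1,N^2]$.

Fix such a box $B$. Let $R\subset B$ be a rectangle and $Q\subset\Box$ its rescaled copy. With $v_{s,t}=Nu_{\sigma s,\tau t}$,
\[
(S_Nu)(R)=N^\beta|B|\int_Qf(z,v_z)\dd z,\qquad|Q|=|R|/|B|,\qquad a|B|=M^{-2}.
\]
Put $\pi_is=2^{-i}\lfloor2^is\rfloor$ for $i\ge0$, and $\pi_{-1}s=0$. On $\Box$ we have $v=\sum_{i,j\ge0}w_{ij}$, where
\[
w_{ij}(s,t)=v\big([\pi_{i-1}s,\pi_is]\times[\pi_{j-1}t,\pi_jt]\big).
\]
This rectangle is either degenerate or has sides $2^{-i},2^{-j}$. Hence
\begin{equation}\label{levels}
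|w_{ij}|\le2^{-(i+j)/2}N\min\Big\{\|u\|_*,\ |B|^{1/2}2^{-(1/2-\ve)\max(i,j)}\|u\|_\ve\Big\}.
\end{equation}
When $i=0$ or $j=0$, the first bound is obtained by summing over the boxes that the rectangle meets.

Suppose $\|u\|_\ve\le\Gamma$, and let $\lambda$ be the least power of two with $\lambda\ge1+N\|u\|_*$. We have $N|B|^{1/2}\le2N^\ve a^{-1/2}$, and $r^{1/2-\ve}\le N^{2\ve}(r\vee a)^{1/2}$ for $0<r\le1$. So \eqref{levels} gives $v\in\mathcal V_\lambda$ for large $N$. By Lemma \ref{large},
\[
|(S_Nu)(R)|\lesssim N^{\beta-2+23\ve}\lambda|Q|^{1/2}.
\]
Summing over boxes proves \eqref{A}.

The first bound in \eqref{levels} also gives, for any $u$,
\[
[v]_Q\le N\|u\|_*\sum_{i,j}\min\big(1,2^{-(i+j)/2}/a\big)\lesssim N\|u\|_*\log^2N.
\]
In particular $[v]_Q\le N^{-\ve}$ when $\|u\|_*\le N^{-1-2\ve}$. Lemma \ref{small} with $y=0$ and $|\gamma|=1$, applied along the segment from $u$ to $u'$, gives
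\[
|(S_Nu-S_Nu')(R)|\lesssim N^{\beta-1+5\ve}\log^2N\,\|u-u'\|_*|Q|^{1/2}.
\]
This proves \eqref{B}. The same lemma with $\gamma=0$ and $w=1$ gives
\[
|(S_Nu)(R)|\lesssim N^{\beta+\ve}M^{-1}|R|^{1/2}r_Q^{1/2-\ve}.
\]
This bound also holds when $|B|<M^{-2}$, because then $|R|\le M^{-1}|R|^{1/2}r_Q^{1/2}$. Finally, let $R\subset D$ be any rectangle. Then $\sum_B|R\cap B|^{1/2}\lesssim|R|^{1/2}$, and the rescaled copy $Q$ of each $R\cap B$ satisfies $r_Q\le4\varrho(R)$. Summing over $B$ proves \eqref{C}.
\end{proof}

\section{Path-by-path uniqueness for SDEs on the plane}

\subsection{Existence and uniqueness}

\begin{theorem}\label{main}
Let $0<\beta<1$, $b\in L^\infty(D;B^{-\beta}_{\infty,\infty})$ and $\phi\in C(D;\R^d)$. For almost every path of $W$, equation \eqref{sde} has exactly one regular solution. This solution is adapted to $(\F_z)$.
\end{theorem}

\begin{corollary}\label{bounded}
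Let $b:D\times\R^d\to\R^d$ be Borel with $|b(z,x)|\le C(1+|x|)$, and let $\phi\in C(D;\R^d)$. For almost every path of $W$, there is exactly one continuous function $X$ satisfying \eqref{sde}, the integral being a Lebesgue integral.
\end{corollary}

\begin{remark}
The null sets depend on $b$ and $\phi$. Theorem \ref{main} covers, for instance, $b\in L^\infty(D;L^p(\R^d))$ with $p>d$.
\end{remark}

Replacing $b(z,x)$ by $b(z,x+\phi_z)$, we assume from now on that $\phi=0$. We first treat small drifts, and then pass to general drifts by scaling. Let $\ve$ and $\Gamma$ be as in Section 3, and put $\nu=(1-\beta)/2\ge50\ve$.

\begin{lemma}\label{local}
There is $\kappa_0>0$ such that, if $\|b\|_{-\beta}\le\kappa\le\kappa_0$, the following holds outside an event of probability at most $C_k\kappa^k$, for every $k$. Equation \eqref{limit} has a solution $\theta\in\mathcal C_0$ with $\|\theta\|_\ve\le1$, and it has no other solution in $\mathcal C_0$ with $\|\cdot\|_\ve\le\Gamma$.
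\end{lemma}

\begin{proof}
Put $(U_N\theta)_z=\int_{[0,z]}b_N(z',W_{z'}+\theta_{z'})\dd z'$ and $N_0=\kappa^{-1/4}$. Work on the event where Theorem \ref{avg} holds for all $N\ge N_0$, with $g=b/\kappa$ and with $\Gamma+1$ in place of $\Gamma$. For these $N$, with $M=M(N)$, we have
\begin{align}
\|U_N(\theta^M+u)\|_*&\lesssim\sqrt\kappa\,N^{-1-3\nu/2}(1+N\|u\|_*),\label{A2}\\
\|U_N(\theta^M+u)-U_N(\theta^M+u')\|_*&\lesssim\sqrt\kappa\,N^{-3\nu/2}\|u-u'\|_*,\label{B2}\\
\|U_N(\theta^M+u)\|_\ve&\lesssim\sqrt\kappa\,N^{-3\nu/2},\label{C2}
\end{align}
under the conditions in \eqref{A}, \eqref{B} and \eqref{C}, respectively. For $N<N_0$ we have $\kappa\le\sqrt\kappa N^{-2}$. By \eqref{bern}, the three bounds then hold for all $u,u'$, even without the term $N\|u\|_*$ in \eqref{A2}. Since $(1-\ve)(1+\nu)\ge1+3\ve$, we may take $\kappa_0$ so small that
\begin{equation}\label{gap}
2M(N)^{-1-\nu}\le N^{-1-2\ve}\qquad\text{for }N\ge N_0.
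\end{equation}

\emph{Existence.} We show by induction that $\|\theta^N-\theta^{N/2}\|_*\le N^{-1-\nu}$ for $N\ge2$. On the ball $\{v\in\mathcal C_0:\|v\|_*\le N^{-1-\nu}\}$ consider the map
\[
\Psi(v)=\sum_{L\le N}U_L(\theta^{N/2}+v)-\theta^{N/2}.
\]
For $2\le L\le N$ we have $M(L)\le N/2$, and the induction hypothesis gives
\[
\|\theta^{N/2}+v-\theta^{M(L)}\|_*\le M(L)^{-1-\nu}.
\]
By \eqref{gap} and \eqref{B2}, $\Psi$ has Lipschitz constant $O(\sqrt\kappa)$. Moreover $\Psi(0)=U_N\theta^{N/2}$. By \eqref{A2} with $u=0$ and \eqref{B2}, or directly if $N<N_0$, its norm is $O(\sqrt\kappa N^{-1-\nu})$. For small $\kappa_0$, the map $\Psi$ is thus a contraction of the ball. By uniqueness for \eqref{trunc}, its fixed point is $\theta^N-\theta^{N/2}$. This completes the induction.

Hence $\theta^N$ converges to some $\theta$, with $\|\theta-\theta^N\|_*\le N^{-1-\nu}$. Since $\theta^N=\sum_{L\le N}U_L\theta^N$, the bound \eqref{C2} gives $\|\theta^N\|_\ve\le1$ for small $\kappa_0$, and so $\|\theta\|_\ve\le1$. By \eqref{B2},
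\[
\Big\|\sum_{L\le N}U_L\theta-\theta^N\Big\|_*\lesssim\|\theta-\theta^N\|_*\longrightarrow0.
\]
Thus $\theta$ solves \eqref{limit}.

\emph{Uniqueness.} Let $\tilde\theta$ be a solution with $\|\tilde\theta\|_\ve\le\Gamma$, and put $\delta=\|\tilde\theta-\theta\|_*<\infty$. We claim that for every $N$,
\begin{equation}\label{lip}
\|U_N\tilde\theta-U_N\theta\|_*\lesssim\sqrt\kappa\,N^{-\nu}\delta.
\end{equation}
If $N<N_0$ or $2\delta\le N^{-1-2\ve}$, this follows from \eqref{gap} and \eqref{B2}. Otherwise, both $\theta-\theta^M$ and $\tilde\theta-\theta^M$ satisfy $\|\cdot\|_*\le2\delta$ and $\|\cdot\|_\ve\le\Gamma+1$. Apply \eqref{A2} to each of them. Since $1+2N\delta\le4N^{1+2\ve}\delta$, we again obtain \eqref{lip}. Summing over $N$ and using lower semicontinuity gives $\delta\le C\sqrt\kappa\,\delta$. Hence $\delta=0$ for small $\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
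Extend $b$ by zero to $s>1$. Consider a strip $[s_0,s_0+\ell]\times[0,1]$, where $\ell$ is a negative power of four, with prescribed boundary values $\psi=\theta_{s_0,\cdot}$. Put
\begin{gather*}
\hat W_{s,t}=\ell^{-1/2}(W_{s_0+\ell s,t}-W_{s_0,t}),\qquad\hat\theta_{s,t}=\ell^{-1/2}(\theta_{s_0+\ell s,t}-\psi_t),\\
\hat b(s,t,x)=\ell^{1/2}\,b\big(s_0+\ell s,t,W_{s_0,t}+\psi_t+\ell^{1/2}x\big).
\end{gather*}
The function $\hat b_{\le N}$ is obtained in the same way from $b_{\le N/\sqrt\ell}$. So the equation on the strip is \eqref{limit} for $(\hat b,\hat W,\hat\theta)$, and $\|\hat b\|_{-\beta}\le\ell^\nu\|b\|_{-\beta}$. Restriction to a substrip followed by this rescaling does not increase $\|\cdot\|_\ve$.

The sheet $\hat W$ is independent of $\F^1_{s_0}$. If $\psi$ is $\F^1_{s_0}$-measurable and $\ell$ is small, Lemma \ref{local} therefore applies conditionally, and fails with probability $O(\ell^2)$. The events constructed in Section 3 are defined by countably many inequalities, and the solution is a limit of solutions of \eqref{trunc}. So both depend measurably on $(W_{s_0,\cdot}+\psi,\hat W|_D)$.

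Let $s_i=i\ell$. Starting from $\psi=0$, define $\theta$ successively on the strips $[s_i,s_{i+1}]\times[0,1]$ by Lemma \ref{local}, with $\hat\theta=0$ on the exceptional event. Apply the lemma also on each wider strip $[s_i,s_{i+4}]\times[0,1]$, with $\psi=\theta_{s_i,\cdot}$. With probability $1-O(\ell)$, all these applications succeed. On that event $\theta$ solves \eqref{limit} on $D$. By induction over the strips, every solution with $\|\cdot\|_\ve\le\Gamma$ equals $\theta$.

In the same way, the solution on the wider strip starting at $s_i$ agrees with $\theta$ on $[s_i,s_{i+2}]\times[0,1]$. Thus every rectangle $R=I\times J\subset[s_{i+1},s_{i+2}]\times[0,1]$ satisfies
\[
|\theta(R)|\le|R|^{1/2}\min(|I|/\ell,|J|/\sup J)^{1/2-\ve}.
\]
Together with the bound on the first strip, this shows that $\theta\in\D_\ve$.

Let $\ell\to0$ and then $\Gamma\to\infty$. We find that, almost surely, \eqref{limit} has exactly one solution in $\D_\ve$, and that it is measurable. The spaces $\D_\ve$ are nested, so this solution is the same along a sequence $\ve\to0$. It therefore belongs to $\D$.

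Finally, fix $z\in D$. The function $\theta_{\cdot\wedge z}$, with the minimum taken coordinatewise, lies in $\D$ and gives the regular solution for the drift $b\mathbf 1_{[0,z]}$. That equation involves only $W|_{[0,z]}$. By uniqueness, resampling the noise outside $[0,z]$ leaves $\theta_z$ almost surely unchanged. Hence $\theta_z$ is $\F_z$-measurable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
By Gronwall's lemma, all continuous solutions for the drifts $b$ and $b\mathbf 1_{\{|x|\le n\}}$ are bounded by $C'(1+\|W\|_\infty)$, with $C'$ independent of $n$. It therefore suffices to treat bounded $b$. Then $X-W\in\D$ for every continuous solution $X$. Take $\beta=1/2$ and $\mathcal K=\{\theta\in\mathcal C_0:\|\theta\|_\ve\le\Gamma\}$, and for bounded Borel $g$ put
\[
\mathcal M(g)=\sup_{\theta\in\mathcal K}\sup_{z\in D}\Big|\int_{[0,z]}g(z',W_{z'}+\theta_{z'})\dd z'\Big|.
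\]
We show that $\mathcal M(b-b_{\le N})\to0$ almost surely. As $\Gamma$ is arbitrary, continuous solutions and regular solutions then coincide, and Theorem \ref{main} applies. We use Lusin's theorem, as in \cite{Da,BDM}.

If $g$ is bounded and continuous, then $g_{\le N}\to g$ locally uniformly, so $\mathcal M(g-g_{\le N})\to0$. Next, let $O\subset D\times\R^d$ be relatively open with $|O|\le\eta^2\le1$, and let $|g|\le\mathbf 1_O$. The points $z$ whose section $O_z$ has measure greater than $\eta$ form a set of area at most $\eta$. At every other point, H\"older's inequality gives $|g_{\le N}(z,\cdot)|\lesssim N^{1/2}\eta^{1/(2d)}$. Using the trivial bound on the first set and Corollary \ref{int} on its complement, we get
\[
\E\sup_N\mathcal M(g_{\le N})\lesssim\eta^{1/(2d)}.
\]
Approximating $\mathbf 1_O$ from below by nonnegative continuous functions gives $\E\mathcal M(\mathbf 1_O)\lesssim\eta^{1/(2d)}$ as well.

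By Lusin's theorem, there is a continuous $\tilde b$ with $|\tilde b|\le\sup|b|$ which equals $b$ outside such a set $O$. Then
\[
\limsup_N\mathcal M(b-b_{\le N})\le2\sup|b|\,\mathcal M(\mathbf 1_O)+\sup_N\mathcal M\big((b-\tilde b)_{\le N}\big).
\]
The expectation of the right side tends to zero with $\eta$. Hence the left side vanishes almost surely.
\end{proof}

\subsection{Failure of uniqueness at the endpoint}

The spaces $L^\infty(D;B^{-\beta}_{\infty,\infty})$ increase with $\beta$, so the next result shows that Theorem \ref{main} fails for every $\beta\ge1$. The drift we construct depends on $z$. We make no claim about the threshold for drifts that depend on $x$ alone.

\begin{theorem}\label{counter}
In every dimension there is a drift $b\in L^\infty(D;B^{-1}_{\infty,\infty})$, smooth in space and satisfying $|b(s,t,x)|\le C(st)^{-1/2}$, for which \eqref{sde} with $\phi=0$ almost surely has at least two regular solutions.
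\end{theorem}

\begin{proof}
It suffices to treat $d=1$, since the drift may act on the first coordinate only. Let $A\ge1$, $0<\eta<1/2$ and an integer $m\ge2A$ be parameters. Let $P$ be the union of the $m$ squares $P_i$ of side $\eta/m$ along the antidiagonal of $[3/2,3/2+\eta)^2$. Define
\[
b(z,x)=\frac A{|P|}\sum_{n\ge1}2^n\,\mathbf 1_P(2^nz)\sin(2^nx).
\]
At each $z$ at most one term is nonzero. Hence $\|b\|_{-1}<\infty$ and $|b|\le C(st)^{-1/2}$. If $X=W+\theta$ solves \eqref{sde} in the Lebesgue sense, then $|\theta(R)|\le C|R|^{1/2}\varrho(R)^{1/2}$, and \eqref{limit} holds by dominated convergence. So $X$ is a regular solution.

\emph{Step 1: the passage through one scale.} Put $W^n_z=2^nW_{2^{-n}z}$, which is a Brownian sheet, and $x_n=2^n\theta_{2^{-n},2^{-n}}$. For $z\in P_i$, the rectangle $[0,z]$ meets the other squares of $P$ in null sets. Therefore $x_{n-1}=F_n(x_n)/2$, where
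\[
F_n(x)=x+\frac A{|P|}\int_P\sin(W^n_z+\vartheta_z)\dd z,\qquad
\vartheta_z=x+\frac A{|P|}\int_{P_i\cap[0,z]}\sin(W^n_{z'}+\vartheta_{z'})\dd z'\quad(z\in P_i).
\]
Since $|P_i|/|P|=1/m$, the function $\vartheta_z-x$ and its first three derivatives in $x$ are $O(A/m)$, uniformly in the noise. Put $\xi=W^n_{3/2,3/2}$ and $V=(W^n-\xi)|_P$. Then $F_n(x)=x+H(x+\xi)$, where $H$ is $2\pi$-periodic, depends only on $V$, and satisfies
\[
H(y)=A\operatorname{Im}(\zeta e^{iy})+O(A^2/m)\ \text{ in }C^3,\qquad\zeta=\frac1{|P|}\int_Pe^{iV_z}\dd z.
\]
Once $A$ is fixed, we take $m$ so large that the error and its first three derivatives are at most $1/100$.

\emph{Step 2: expansion.} For $x\in\R$ and $0<l\le1$ we have
\[
\frac{F_n(x+l)-F_n(x)}l=q(\xi),\qquad q(y)=1+A'\cos(y+y_0)+e(y).
\]
Here $A'\ge A|\zeta|/2$ and $|e|,|e'|,|e''|\le1/100$, and $q$ depends only on $x,l,V$. If $A'\le1/2$, then $q\ge1/4$. Otherwise a period splits into four intervals, on each of which either $|q'|\ge A'/2$ or $|q''|\ge A'/2$. So the subset of a period where $|q|\le uA'$ has measure $O(\sqrt u)$. In both cases
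\[
\int_0^{2\pi}|q(y)|^{-1/4}\dd y\le C(1+A|\zeta|)^{-1/4},
\]
with an absolute constant $C$.

Let $\mathcal A_n=\F_{2^{-n},2^{-n}}$. The field $V$ is independent of $\mathcal A_n$. Given $\mathcal A_n$ and $V$, the variable $\xi$ is Gaussian with variance $5/4$, so its density modulo $2\pi$ is bounded by an absolute constant. Moreover $|\zeta|\ge1/2$ whenever $|V|\le1$ on $P$, and the probability of this tends to one as $\eta\to0$, uniformly in $m$. We may therefore fix $A$ large, $\eta$ small and then $m$, so that
\begin{equation}\label{expand}
\E\big[|q(\xi)|^{-1/4}\mid\mathcal A_n\big]\le\tfrac12
\end{equation}
for all $n$ and all $\mathcal A_n$-measurable $x$ and $l\in(0,1]$.

\emph{Step 3: two solutions.} Fix $k\ge1$. Define intervals by $J_k=[0,1]$ and $J_{n-1}=F_n(J_n)/2$, and put $l_n=|J_n|\wedge1$. The interval $J_n$ is $\mathcal A_n$-measurable. Taking $x=\min J_n$ and $l=l_n$ gives $l_{n-1}\ge1\wedge(l_n|q(\xi)|/2)$. By \eqref{expand},
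\[
\E\,l_{n-1}^{-1/4}\le1+2^{-3/4}\,\E\,l_n^{-1/4}.
\]
Hence $\E\,l_0^{-1/4}\le3$ for every $k$. By Fatou's lemma, almost surely $l_0$ stays bounded away from zero along a subsequence of values of $k$.

Let $b^{(k)}$ be the sum of the first $k$ terms of $b$. The interval $J_0$ is the set of values $\theta_{1,1}$ of the solutions of
\[
\theta_z=x+\int_{[0,z]}b^{(k)}(z',W_{z'}+\theta_{z'})\dd z',\qquad0\le x\le2^{-k}.
\]
Along the subsequence, choose two solutions that attain the endpoints of $J_0$. These functions are uniformly bounded and equicontinuous, because $|b^{(k)}|\le C(st)^{-1/2}$. By the Arzel\`a--Ascoli theorem and dominated convergence, a further subsequence yields two solutions of \eqref{sde} which differ at $(1,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLM} S. Athreya, O. Butkovsky, K. L\^e and L. Mytnik, \emph{Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation}, Comm. Pure Appl. Math. 77 (2024).

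\bibitem{BC} R. F. Bass and Z.-Q. Chen, \emph{Brownian motion with singular drift}, Ann. Probab. 31 (2003).

\bibitem{BHK} F. Bechtold, F. A. Harang and H. Kern, \emph{A multiparameter stochastic sewing lemma and the regularity of local times associated to Gaussian sheets}, arXiv:2307.11527.

\bibitem{BHR} F. Bechtold, F. A. Harang and N. Rana, \emph{Non-linear Young equations in the plane and pathwise regularization by noise for the stochastic wave equation}, Stoch. Partial Differ. Equ. Anal. Comput. 12 (2024), 857--897.

\bibitem{BDM} A.-M. Bogso, M. Dieye and O. Menoukeu Pamen, \emph{Stochastic integration with respect to local time of the Brownian sheet and regularising properties of Brownian sheet paths}, arXiv:2112.00401.

\bibitem{BDM2} A.-M. Bogso, M. Dieye and O. Menoukeu Pamen, \emph{Path-by-path uniqueness of multidimensional SDE's on the plane with nondecreasing coefficients}, arXiv:2112.00393.

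\bibitem{BDMP} A.-M. Bogso, M. Dieye, O. Menoukeu Pamen and F. Proske, \emph{Smoothness of solutions of hyperbolic stochastic partial differential equations with $L^\infty$-vector fields}, arXiv:2212.08466.

\bibitem{BM} A.-M. Bogso and O. Menoukeu Pamen, \emph{Malliavin differentiability of solutions of hyperbolic stochastic partial differential equations with irregular drifts}, arXiv:2210.04694.

\bibitem{Br} B. Bringmann, \emph{Almost sure local well-posedness for a derivative nonlinear wave equation}, Int. Math. Res. Not. (2021).

\bibitem{BGS} O. Butkovsky, I. Gasteratos and M. Salins, \emph{Stochastic wave equations with irregular coefficients: well-posedness and Smoluchowski--Kramers approximation with explicit rate}, arXiv:2612.47512.

\bibitem{CW} R. Cairoli and J. B. Walsh, \emph{Stochastic integrals in the plane}, Acta Math. 134 (1975), 111--183.

\bibitem{CG} R. Catellier and M. Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016).

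\bibitem{Da} A. M. Davie, \emph{Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007); arXiv:0709.4147.

\bibitem{DNY} Y. Deng, A. R. Nahmod and H. Yue, \emph{Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger equations in dimension two}, Ann. of Math. 200 (2024).

\bibitem{Ga} A. M. Garsia, \emph{Topics in Almost Everywhere Convergence}, Markham, Chicago, 1970.

\bibitem{HR} E. Hess-Childs and K. Rowan, \emph{Sharp pathwise nonuniqueness for additive SDEs}, arXiv:2604.23883.

\bibitem{Le} K. L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. 25 (2020).

\bibitem{Sh} A. V. Shaposhnikov, \emph{Some remarks on Davie's uniqueness theorem}, arXiv:1401.5455.

\end{thebibliography}

\end{document}
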